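\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newcommand{\E}{\mathrm{E}}
\newcommand{\prob}[1]{\mathrm{Prob}[#1]}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bal}{\mathit{Bal}_{k,\gamma}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\lb}{\bar\lambda}

\begin{document}

\title{Tight Error Terms for the Temp Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study online hiring with contracts of length $\gamma$, one position, and a budget of $k$ hires. We find the optimal error term in the competitive ratio for all large $k$, except in a narrow window around a phase transition at $k\approx\gamma^{-2/3}$. Without a budget we determine the optimal ratio up to $O(\gamma^2)$. For all small $\gamma$ it is strictly larger than $1/2$.
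\end{abstract}

\section{Introduction}

In the temp secretary problem of Fiat, Gorelik, Kaplan and Novgorodov \cite{FGKN}, an adversary fixes the values of some items, which then arrive at independent uniform times in $[0,1)$. A hired item occupies the only position for time $\gamma$, and at most $k$ items may be hired. A typical example is an apartment offered for short stays at a posted price.

Let $T_k$ be the sum of the $k$ largest values. The main theorem of \cite{FGKN} states that, for $k\le1/\gamma$ and small $\gamma$, the Charter algorithm earns at least
\begin{equation}\label{eq:old}
\frac1{1+k\gamma}\Big(1-\frac5{\sqrt k}-7.4\sqrt{\gamma\ln(1/\gamma)}\Big)T_k .
\end{equation}
Without a budget, Kesselheim and T\"onnis \cite{KT} improved the competitive ratio to $\frac12(1-22\sqrt\gamma-\gamma)$. No algorithm can exceed $(1+\gamma)/2$ in that case \cite{FGKN}.

We ask which of these losses are necessary. The answer depends on the budget.
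\begin{enumerate}
\item For $k\ll\gamma^{-2/3}$ the optimal ratio is $\frac1{1+k\gamma}-\Theta(1/\sqrt k)$. The last term in (\ref{eq:old}) can be deleted for every $k$.
\item Once $k$ exceeds a constant times $\gamma^{-2/3}$, the term $1/\sqrt k$ disappears too, and the optimal ratio is $\frac1{1+k\gamma}\pm O(1/k)$. Slightly beyond this point we determine its distance from $\frac{1+\gamma}{1+k\gamma}$ up to a constant factor. For fixed $k\gamma\in(0,1)$ the distance is $\Theta(\gamma)$. As $k\gamma\to0$ it is $(1+o(1))\gamma\ln\frac1{k\gamma}$.
\item Without a budget the optimal ratio tends to $1/2$ {\sl from above}. If $1/\gamma$ is an integer, it equals
$$\frac12+\frac\gamma2-\gamma^2\ln\frac1\gamma+\frac{\gamma^2}2\ln\ln\frac1\gamma+O(\gamma^2).$$
Corollary \ref{cor:free} covers all other $\gamma$.
\end{enumerate}
The analyses in \cite{FGKN,KT} compare the algorithm with $T_k$ rather than with the offline optimum. We find the optimal error for this benchmark as well. Beyond the transition it is $\Theta(\gamma\sqrt{k\ln(4/(k\gamma))})$. Thus the error $\sqrt\gamma$ of \cite{KT} cannot be improved by any comparison with $T_k$. Table \ref{tab} collects the results.

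Our main algorithm, the {\sl balanced algorithm}, works as follows.
\begin{itemize}
\item At time $t$ it accepts an item whose relative rank is at most about $\lambda t$, less a safety margin.
\item It slows down if the budget runs low.
\item If the budget is close to $1/\gamma$, it keeps the position vacant near the end and makes a last hire just before time $1$.
\end{itemize}
Our algorithms use only comparisons. The upper bounds hold for all randomized algorithms, including those that use the numerical values.

\smallskip\noindent
{\bf Related work:}
For $\gamma=0$ we obtain the $k$-secretary problem, whose ratio is $1-\Theta(1/\sqrt k)$ by Kleinberg \cite{Kleinberg}. The rule that accepts relative rank at most $\lambda t$ is the scaling algorithm of \cite{KT}, which builds on \cite{KRTV}. The paper \cite{KT} also treats large capacities and packing constraints, which we do not consider.

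We analyze such rules in the infinite secretary model of Gianini and Samuels \cite{GS}, using Ignatov's theorem on records \cite{GR,Yao}. Our upper bounds start from an idea of \cite{FGKN}: add one item of enormous value to the input. We also use a pair of inputs that are hard to tell apart, in the spirit of the hardness results in \cite{Kleinberg,AWY}.

\section{Formal Statement of the Problem}

An input $S$ is a finite set of items with values $v_1\ge v_2\ge\dots\ge0$. Item $i$ arrives at time $\theta_i$, and the $\theta_i$ are independent and uniform in $[0,1)$. An algorithm knows $\gamma\in(0,1)$ and $k$, but not $|S|$, and it decides on each item upon arrival. It may hire at most $k$ items. Their arrival times must be {\em $\gamma$-independent}, that is, pairwise at least $\gamma$ apart. The algorithm is {\em idle} at time $t$ if it made no hire in $(t-\gamma,t)$.\footnote{Our algorithms break ties by independent random labels. Our hard inputs repeat values, as in \cite{FGKN}. These can be made distinct by arbitrarily small independent noise, which an algorithm could have added itself.}

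We assume $k\le\ceil{1/\gamma}$. Equality means that there is no budget. Let $\opt(S)$ be the expected value of the best feasible set. Let $R$ be the supremum of all $\rho$ such that some algorithm earns at least $\rho\,\opt(S)$ in expectation on every $S$. Define $R_T\le R$ in the same way with $T_k(S)$ in place of $\opt(S)$. The {\em errors} $\Delta\le\Delta_T$ are given by
$$R=\frac{1+\gamma-\Delta}{1+k\gamma},\qquad R_T=\frac{1+\gamma-\Delta_T}{1+k\gamma}.$$
Throughout we write
$$\delta=k\gamma,\quad \sigma=k^2\gamma,\quad\kappa=k^3\gamma^2,\quad s=1-(k-1)\gamma>0,\quad M=k/s,\quad x=\gamma M .$$
About $M$ items are needed before the offline optimum can make $k$ hires.

Let $N$ be the number of hires. Let $Z$ be the minimum of $\gamma$ and the time from the last hire to $1$, with $Z=\gamma$ if $N=0$. The last contract extends beyond time $1$ by $\gamma-Z$, so
\begin{equation}\label{eq:idle}
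\mbox{idle time in }[0,1)\ =\ 1+\gamma-\gamma N-Z .
\end{equation}

Let $G_m$ be the size of a largest $\gamma$-independent subset of $m$ uniform points, and put $O_m=\E\min(k,G_m)$. Theorem \ref{thm:ind} estimates these quantities. Our algorithms pad the input with infinitely many dummy items of value zero, ranked below all real items, and treat them as real. The expected number $A_m$ of hires among the top $m$ items then does not depend on $S$. The value vector is a nonnegative combination of the indicators of the top $m$ items, $m\ge1$. Hence
\begin{equation}\label{eq:layers}
R\ge\inf_m\frac{A_m}{O_m},\qquad R_T\ge\inf_m\frac{A_m}{\min(m,k)} .
\end{equation}

\section{The Fixed-Rate Algorithm}

If an item arrives at time $t$ after exactly $j$ better items, its {\em score} is $(j+\omega)/t$, where $\omega$ is a fresh uniform number in $(0,1)$. A {\em score algorithm} hires the item iff its score is at most a threshold $\Lambda_t\geq0$. The threshold depends only on earlier times and scores, and possibly on an initial coin. It is zero while an item is held and after $k$ hires. Put
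$$h_m(t,\lambda)=\E\min(\lambda,B/t),\qquad B\sim\Bin(m,t).$$

\begin{lemma}\label{lem:score}
The pairs (time, score) form a Poisson process of intensity one on $(0,1)\times(0,\infty)$. During a time interval $I$, a score algorithm hires $\E\int_I\Lambda_t\,dt$ items in expectation, of which $\E\int_Ih_m(t,\Lambda_t)\,dt$ are among the top $m$. The ratio $A_m/m$ is nonincreasing. If $\lambda\ge1/t$, then
\begin{equation}\label{eq:harm}
h_m(t,\lambda)\ge\frac{m\lambda}{\lambda+m-1}\ge m-\frac{m(m-1)}\lambda .
\end{equation}
\end{lemma}
\begin{proof}
Call $\theta_i$ a $j$-record if it is the $j$th smallest of $\theta_1,\dots,\theta_i$. Ignatov's theorem \cite{GR,Yao} states that the sets of $j$-records, $j\ge1$, are independent Poisson processes of intensity $dt/t$. The score of a $j$-record at time $t$ is uniform in $((j-1)/t,j/t)$. This gives the first claim.

Condition on $\theta_i=t$, on the number $\omega$ of item $i$, and on the set of items that arrive before $t$. This fixes the score of $i$. The set is infinite, and its arrival times, listed by rank, are independent and uniform in $(0,t)$. The earlier scores depend only on this list and on their own numbers $\omega$. So the conditioning does not change the law of $\Lambda_t$. Given only $\theta_i=t$, the score of $i$ is at most $\lambda$ with probability
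$$\E\min\big(1,(\lambda t-\Bin(i-1,t))_+\big)=h_i(t,\lambda)-h_{i-1}(t,\lambda),$$
which is nonincreasing in $i$. Sum over $i\le m$ and integrate over $t$. Letting $m\to\infty$ counts all hires.

Finally, for $B'\sim\Bin(m-1,t)$ and $\lambda t\ge1$,
$$h_m(t,\lambda)=m\,\E\min\Big(1,\frac{\lambda t}{1+B'}\Big)\ge m\,\E\frac{\lambda t}{\lambda t+B'},$$
and Jensen's inequality gives (\ref{eq:harm}).
\qed\end{proof}

A constant threshold already improves the bounds of \cite{FGKN,KT} quoted above.

\begin{theorem}\label{thm:simple}
For all $k$ and $\gamma$ we have $R_T\ge\frac1{1+k\gamma}-\frac{1.2}{\sqrt k}$. Without a budget, $R\ge\frac12-\gamma$.
\end{theorem}
\begin{proof}
Use the threshold $k$ whenever a hire is feasible. Let $N'$ be the number of hires when the budget is ignored. By Lemma \ref{lem:score}, $\E N'\ge k(1-\gamma\E N')$. Also $\E(N'-k)_+\le\E(\Poi(k)-k)_+\le\sqrt{k/(2\pi)}$. Hence $\E N\ge k/(1+\delta)-\sqrt{k/(2\pi)}$. With $B\sim\Bin(k,t)$,
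$$\E N-A_k\le\int_0^1\E(k-B/t)_+\,dt\le\int_0^1\frac12\sqrt{\frac{k(1-t)}t}\,dt=\frac\pi4\sqrt k .$$
Since $R_T\ge A_k/k$, the first claim follows.

For the second claim, wait until time $\gamma$ and then use the threshold $1/\gamma$. The expected idle time $F$ in $[\gamma,1)$ satisfies $F\ge1-\gamma-\gamma\E N=1-\gamma-F$. By (\ref{eq:harm}) and Theorem \ref{thm:ind},
$$A_m\ge\frac{Fm}{1+(m-1)\gamma}\ge\frac{1-\gamma}{2(1+\gamma)}\,O_m\ge\Big(\frac12-\gamma\Big)O_m .$$
\qed\end{proof}

\section{Tight Results for the Temp Secretary Problem}

\subsection{The balanced algorithm $\Bal$}

The algorithm is used when $\kappa$ exceeds a large constant. Let $\eta=10^{-3}$, let $x_0$ be a sufficiently large absolute constant, and put
$$\lb=k+\sigma/4,\qquad r=\lfloor\sigma/6\rfloor,\qquad z=\min(\eta\sqrt\kappa,\ \ln k).$$
If $x\le x_0$, put $t_0=\gamma$. If $x>x_0$, put
$$b=\frac{1/M+\gamma^2}{\eta^2},\qquad w=\frac{\ln x}M,\qquad t_0=b+\frac{\ln x-\ln\ln x}M,$$
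$$\mu_0=1/\eta,\qquad\mu_1=1/(\eta b),\qquad\mu_2=M(1-k^{-1/3}).$$
Only in the case $x>x_0$ there is a {\em closing period}, which consists of
$$I_0=[1-2\gamma,1-w-b),\qquad I_1=[1-w-b,1-w),\qquad I_2=[1-w,1).$$

\begin{algorithm}[h]
\caption{The balanced algorithm $\Bal$.}
\DontPrintSemicolon
Choose $\lambda\in\{k,\lb\}$ by a coin whose bias is fixed by Equation (\ref{eq:balance}).\;
Let $\tau$ be the time of the $(k-r)$th hire of score at most $\lb$, or $\infty$ if there is none. Put $c_t=\infty$ for $t\le\tau$, and $c_t=r/(4(1-\tau))$ for $t>\tau$.\;
Time $t$ is {\em open} if $t\ge t_0$, the algorithm is idle, and it has made fewer than $k$ hires. At other times $\Lambda_t=0$.\;
At an open time outside the closing period, $\Lambda_t=\max\{1/t,\ \min\{\lambda-z\sqrt{k/t},\ c_t\}\}$.\;
At an open time in $I_j$, $\Lambda_t=\mu_j$.\;
\end{algorithm}

To state our main theorem, define the positive function
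$$\Phi(x)=\ln\Big(1+\frac1x\Big)+\frac{2\ln(1+x)-\ln\ln(e+x)}x .$$

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,k_0>0$ such that the following hold for all $\gamma$ and all $k_0\le k\le\ceil{1/\gamma}$. All implied constants are absolute.
\begin{enumerate}
\item[(i)] If $\kappa\le c$, then $\Delta$ and $\Delta_T$ are both $\Theta(1/\sqrt k)$.
\item[(ii)] If $\kappa\ge C$, then
$$c\big(\gamma\Phi(x)+\gamma^2+\gamma\sqrt k\,e^{-C\kappa}\big)\le\Delta\le C\big(\gamma\Phi(x)+\gamma^2+\gamma\sqrt k\,e^{-c\kappa}\big)=O(1/k).$$
\item[(iii)] If $\kappa\ge C\ln k$, then $\Delta=\Theta(\gamma\Phi(x)+\gamma^2)$, and moreover
$$\Delta=\gamma\Phi(x)+O\Big(\frac\gamma{1+x}+\gamma^2\Big).$$
\item[(iv)] If $\kappa\ge C\ln k$, then $\Delta_T=\Theta\big(\gamma\sqrt{k\ln(4/\delta)}\big)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:free}
Let $\varphi=1/\gamma+1-\ceil{1/\gamma}\in(0,1]$. Without a budget, as $\gamma\to0$,
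$$R=\frac{1+\gamma}{1+\gamma\ceil{1/\gamma}}-\varphi\gamma^2\Big(\ln\frac1\gamma-\frac12\ln\ln\frac1\gamma\Big)+O(\gamma^2).$$
In particular, $R\ge1/2+\gamma/4-o(\gamma)$.
\end{corollary}
\begin{proof}
Apply (iii) with $s=\varphi\gamma$, $x=k/\varphi$ and $1+k\gamma=2+O(\gamma)$, and note that $\varphi\ln(1/\varphi)$ is bounded. The last claim uses $k\gamma<1+\gamma$.
\qed\end{proof}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

To have ratio $\rho$, an algorithm must be ready to hire the best item for expected time $\rho$. It must also make $\rho k$ hires among the top $M$ items. By (\ref{eq:idle}) the two tasks share a total time of $1+\gamma$, and $\Delta$ is the time that serves neither.

Time is wasted mainly at the two ends. Early on, the best item so far may still be worthless, and both hiring it and refusing it have a cost. At the end, a later last hire saves time but may find no candidate. These two costs add up to about $\gamma\Phi(x)$.

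The coin of $\Bal$ balances the two tasks, which correspond to $m=1$ and $m\approx M$ in (\ref{eq:layers}). Intermediate values of $m$ have slack, because the offline optimum also loses items to conflicts. At $m=k$ this slack has order $k^2\gamma$, while sampling errors cost order $\sqrt k$. The transition occurs where these are equal.

Appendix \ref{app:alg} proves the guarantees. Section \ref{sec:upper} and Appendix \ref{app:upper} show that they cannot be improved.

\section{Upper Bounds on the Competitive Ratio}\label{sec:upper}

Let $\mathcal B$ be one of the benchmarks $\opt$ and $T_k$. Fix an algorithm that earns at least $\rho\,\mathcal B(S)$ on every $S$, where $0\le\rho\le1$, and put
$$D=1+\gamma-\rho(1+k\gamma).$$
We must bound $D$ from below. Consider a possibly random input $S$ with values at most $v$, and a value $g>v$. For the run on $S$, define the following.
\begin{itemize}
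\item $q(t)$ is the probability that the algorithm is idle at time $t$ but would refuse an item of value $g$ arriving then, and $Q=\int_0^1q(t)\,dt$.
\item $W$ is the expected sum of $1-v_i/v$ over the hired items.
\item $U=k-\E\,\mathcal B(S)/v\geq0$.
\end{itemize}

\begin{lemma}\label{lem:account}
$Q+\E Z+\gamma W\le D+\rho\gamma U+kv/g$.
\end{lemma}
\begin{proof}
Add an item of value $g$ to $S$. Until it arrives the run is unchanged. By (\ref{eq:idle}) it is hired with probability $p=1+\gamma-\gamma\E N-\E Z-Q$. The guarantee on the larger input gives $pg+kv\ge\rho g$. The guarantee on $S$ gives $\E N-W\ge\rho(k-U)$. Substitute both inequalities into the formula for $p$.
\qed\end{proof}

Taking $n$ equal items and letting $n,g\to\infty$ shows that $D\ge0$. Thus $R\le\frac{1+\gamma}{1+k\gamma}$ for every $k\le\ceil{1/\gamma}$.

\section{The Size of a Maximum $\gamma$-Independent Subset}

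The lower bound in (\ref{eq:G}) below removes the factor $1-3\sqrt{\gamma\ln(1/\gamma)}$ from the corresponding theorem of \cite{FGKN}. The Poisson case of (\ref{eq:law}) is the classical formula for a counter with dead time.

\begin{theorem}\label{thm:ind}
Let $m\ge1$, $1\le j\le\ceil{1/\gamma}$ and $s_j=1-(j-1)\gamma$. Then
\begin{gather}
\prob{G_m\ge j}=\prob{\Bin(m,s_j)\ge j},\label{eq:law}\\
\frac m{1+m\gamma}\le\E G_m\le\frac{m\,(1+\gamma\min\{1,(m-1)\gamma\})}{1+(m-1)\gamma},\label{eq:G}\\
k-O_m\ge\frac12\Big(k-\Big\lceil\frac m{1+m\gamma}\Big\rceil\Big).\label{eq:slack}
\end{gather}
For a Poisson number of points with mean $\nu$, (\ref{eq:law}) holds with $\Poi(\nu s_j)$ in place of $\Bin(m,s_j)$.
\end{theorem}
\begin{proof}
The left-to-right greedy rule finds a maximum $\gamma$-independent set. On a Poisson process of rate $\nu$, its $j$th point lies at $(j-1)\gamma$ plus a sum of $j$ independent exponentials of rate $\nu$. This is the Poisson claim. Multiply it by $e^\nu$ and compare coefficients of $\nu^m$ to get (\ref{eq:law}).

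A given point is chosen iff the greedy run on the other $m-1$ points is idle when it arrives. So $\E G_m=m(1-\gamma\E G_{m-1}+\E[\gamma-Z])$, where $Z$ refers to that run. We have $0\le\gamma-Z\le\gamma$, and $\gamma-Z=0$ unless one of the $m-1$ points exceeds $1-\gamma$. Deleting a random point shows $\frac{m-1}m\E G_m\le\E G_{m-1}\le\E G_m$. This proves (\ref{eq:G}).

Finally, $k-O_m=\sum_{j\le k}\prob{\Bin(m,s_j)\le j-1}$. A binomial variable is at most the ceiling of its mean with probability at least $1/2$ \cite{KB}. The inequality $ms_j\le j-1$ is equivalent to $j-1\ge m/(1+m\gamma)$, and (\ref{eq:slack}) follows.
\qed\end{proof}

\section{Discussion and Open Problems}

We have not optimized the constants in Theorem \ref{thm:main}, and for moderate $k$ Theorem \ref{thm:simple} is the useful bound. The following questions remain.
\begin{itemize}
\item The error $\Delta$ falls from order $1/\sqrt k$ to order $1/k$ while $\kappa$ goes from $c$ to $C$. Is there a critical value of $\kappa$? In the range $C\le\kappa\le C\ln k$, our bounds on $\Delta$ differ in the constant in the exponent, and we do not determine $\Delta_T$.
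\item For fixed $k\gamma\in(0,1)$ we know that $\Delta=\Theta(\gamma)$, but not the coefficient. It may depend on whether the algorithm sees values or only ranks.
\item What are the corresponding results for a fixed capacity larger than one?
\end{itemize}

\appendix
\section*{APPENDIX}

\section{Table of Results}

\begin{table}[h]
\caption{Distance of the optimal ratio from $\frac{1+\gamma}{1+k\gamma}$, up to constant factors (Theorem \ref{thm:main}).}\label{tab}
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}\hline
Range & Against $\opt$ & Against $T_k$\\\hline
$k^3\gamma^2\le c$ & $1/\sqrt k$ & $1/\sqrt k$\\\hline
$k^3\gamma^2\ge C\ln k$ and $k\gamma\le1/2$ & $\gamma\ln\frac1{k\gamma}$ & $\gamma\sqrt{k\ln\frac1{k\gamma}}$\\\hline
$k\gamma\ge1/2$ & $\gamma s\ln(2/s)+\gamma^2$ & $\sqrt\gamma$\\\hline
\end{tabular}
\end{table}

\section{Proving the Main Theorem: The Guarantees}\label{app:alg}

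Theorem \ref{thm:simple} gives the guarantee in (i). In this appendix $\kappa$ exceeds a large constant, and $o(\cdot)$ refers to $\kappa\to\infty$, uniformly in the other parameters. The definitions give
$$k\ge\kappa/4,\qquad k^{-3/2}\le\gamma\le2/k,\qquad\delta\le1+o(1),\qquad1/\delta\le1+1/x,$$
$$\sqrt k=o(\sigma),\qquad z\ge1,\qquad z\sqrt k\le\eta\sigma,\qquad k^{-3}\le t_0\le\gamma,$$
\begin{equation}\label{eq:spare}
\frac\lb{1+\gamma\lb}\le\frac{\lb}{1+\delta}\le k-\frac\sigma3 .
\end{equation}
If $x>x_0$, then also $\delta\ge1/2$, $z=\ln k$, $M\ge x_0k/2$, $b+w\le\gamma$ and $\mu_0\le\eta k/2\le\mu_1\le\mu_2$. In all cases $\Lambda_t\ge1/t$ at open times.

\subsection{The guarantee in (ii) and (iii)}

We first derive the guarantee from Lemmas \ref{lem:budget}--\ref{lem:bad}, and then prove these lemmas. Each of them holds for both values of $\lambda$. Let $F$ be the expected amount of open time, and put
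$$L_m=mF-A_m,\qquad H_m=\E N-A_m,\qquad\xi=4\sqrt k\,e^{-z^2/4}.$$
Let $m^*=\lb$ if $x\le x_0$, and $m^*=(k-1)/s\geq\lb$ otherwise. Let $H^*$ be the supremum of $H_m$ over $m>m^*$ and over both values of $\lambda$.

Lemma \ref{lem:bad} gives $0\le H^*=O(\sqrt k)=o(\sigma)$. By Lemma \ref{lem:coin} we can therefore choose the bias of the coin so that
\begin{equation}\label{eq:balance}
\E N=kF+H^*.
\end{equation}
The bias depends only on $k$ and $\gamma$. The bounds on $F$, $L_m$ and $H_m$ survive averaging over the coin. In particular $F\ge1/3$. We claim that $A_m\ge FO_m$ for all $m$.
\begin{itemize}
\item For $m\le k$, (\ref{eq:G}) gives $m-O_m\ge\gamma m(m-1)/3$. Hence $L_m\le F(m-O_m)$ by Lemma \ref{lem:miss}.
\item For $k<m\le\lb$, (\ref{eq:slack}) and (\ref{eq:spare}) give $k-O_m\ge\sigma/7$. Lemma \ref{lem:miss} gives $A_m\ge A_k\ge kF-\sigma/50\geq FO_m$.
\item For $\lb<m\le m^*$, Lemma \ref{lem:bad} gives $A_m\ge kF-(k-O_m)/3\ge FO_m$.
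\item For $m>m^*$, (\ref{eq:balance}) gives $A_m\ge kF$.
\end{itemize}
Thus $R\ge F$. By Lemma \ref{lem:budget}, the expected time that is idle but not open is at most $t_0+\gamma^2$. Substituting (\ref{eq:balance}) into (\ref{eq:idle}) yields
$$\Delta\le t_0+\gamma^2+\E Z+\gamma H^* .$$
If $x\le x_0$, Lemma \ref{lem:bad} bounds this by $\gamma\ln(1+1/x)+O(\gamma)+\gamma\xi$.

Let $x>x_0$. Suppose that there is no hire in $I_0$, that $N<k$, and that some item in $I_2$ has score at most $\mu_2$. Then there is a hire in $I_1\cup I_2$, so $Z\le w+b$. The three conditions fail with probability at most $2\gamma/\eta$, $\gamma^2$ and $x^{-(1-k^{-1/3})}$. The last number is $O(1/x)$ if $x\le k^2$, and $O(k^{-2})$ otherwise. Hence $\E Z\le w+O(\gamma/x+\gamma^2)$. Also $t_0+w=\gamma\Phi(x)+O(\gamma/x+\gamma^2)$.

Since $\xi\le4\sqrt k\,e^{-\eta^2\kappa/4}+o(\gamma)$, in both cases
$$\Delta\le\gamma\Phi(x)+O\Big(\frac\gamma{1+x}+\gamma^2+\gamma\sqrt k\,e^{-\eta^2\kappa/4}\Big).$$
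As $\Phi(x)\ge1/(1+x)$, this is the guarantee in (ii) and (iii). The bound is $O(1/k)$ because $\gamma\sqrt k=\sqrt\kappa/k$ and $\gamma\Phi(x)=O(\delta\ln(4/\delta)/k)$. \qed

\begin{lemma}\label{lem:budget}
For any score algorithm, the time $\tau$ of the $(k-r)$th hire of score at most $\lb$ satisfies $\prob{\tau\le1}\le e^{-\kappa/98}$ and $\E(1-\tau)_+^2\le2/k$. For $\Bal$ we have $\prob{N=k}\le\gamma^2$.
\end{lemma}
\begin{proof}
Let $n=k-r$. Items of score at most $\lb$ arrive at rate $\lb$. Comparison with the greedy rule shows that $\tau$ stochastically dominates $(n-1)\gamma+\Gamma/\lb$, where $\Gamma$ is a sum of $n$ independent unit exponentials. By (\ref{eq:spare}), the mean of this variable is at least $\frac{k-\sigma/6}{k-\sigma/3}-\gamma\ge1+\delta/7$. The Chernoff bound $\prob{\Gamma\le n-a}\le e^{-a^2/(2n)}$ gives
$$\prob{\tau\le1-u}\le e^{-k(u+\delta/7)^2/2}\qquad(u\ge0).$$
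Both claims on $\tau$ follow.

Set aside the first $n$ hires of score at most $\lb$, and at most two hires in the closing period. Any other hire of $\Bal$ has $t\geq t_0$ and score at most $1/t$, or has $t>\tau$ and score at most $c_t$. The number of items of the first kind is Poisson with mean at most $3\ln k$. Given $\tau<1$, the number of the second kind is Poisson with mean $r/4$. So $\prob{N=k}\le e^{-\Omega(r)}\le\gamma^2$.
\qed\end{proof}

\begin{lemma}\label{lem:coin}
We have $F\ge1/3$. The difference $\E N-kF$ is negative for $\lambda=k$, and at least $\sigma/20$ for $\lambda=\lb$.
\end{lemma}
\begin{proof}
Outside the closing period, $\Lambda_t\le\lambda-z\sqrt k+1/t$. Therefore
$$\E N\le(\lambda-z\sqrt k)F+3\ln k+2 .$$
By (\ref{eq:idle}) and Lemma \ref{lem:budget}, $F\ge1-\gamma\E N-t_0-\gamma^2\ge1-\gamma\lb F-o(1)$. Since $\gamma\lb\le5/4+o(1)$, we get $F\ge1/3$. The claim for $\lambda=k$ now follows from the display.

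For $\lambda=\lb$ we have $\Lambda_t\ge\lb-z\sqrt{k/t}$ at all open times before $\min(\tau,1-2\gamma)$. Hence
$$\E N-kF\ge\frac{\sigma F}4-2z\sqrt k-\lb\big(\E(1-\tau)_++2\gamma\big)\ge\frac\sigma{12}-2\eta\sigma-O(\sqrt k)\ge\frac\sigma{20}.$$
\qed\end{proof}

\begin{lemma}\label{lem:miss}
For $m\le k$ we have $L_m\le\gamma m(m-1)/50$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:score}, $L_m$ is the expected integral over open times of
$$\ell_t=m-h_m(t,\Lambda_t)=\E_B(B/t-\Lambda_t)_+ .$$
Put $P=m(m-1)$. By (\ref{eq:harm}), $\ell_t\le P/\Lambda_t$, so we may assume $m\ge2$. We split the open times into four classes.
\begin{enumerate}
\item Times $t\le k^{-4/5}$ have $\ell_t\le Pt$. They contribute at most $Pk^{-8/5}=o(\gamma P)$.
\item Times in the closing period contribute at most $2\eta\gamma P$.
\item Times $t>\tau$ with $\Lambda_t\ge c_t$ contribute at most $4P\,\E(1-\tau)_+^2/r\le8P/(kr)$. This is $O(\gamma P/\kappa)=o(\gamma P)$.
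\item At the remaining times, $\Lambda_t\ge k-z\sqrt{k/t}\ge3k/4$. If $m\le k/2$, then
$$\ell_t\le(m/t)\,\prob{B>3kt/4}\le k^2e^{-\Omega(k^{1/5})}=o(\gamma).$$
If $m>k/2$, then $\ell_t\le(z+1)\sqrt{k/t}$, since $B/t$ has mean at most $k$ and variance at most $k/t$. The integral is at most $4z\sqrt k\le4\eta\sigma\le17\eta\gamma P$.
\end{enumerate}
The total is at most $20\eta\gamma P$.
\qed\end{proof}

\begin{lemma}\label{lem:bad}
If $x\le x_0$, then $H^*\le\xi+\ln(2+1/x)$. If $x>x_0$, then $H^*=O(1/x+\gamma)$, and $H_m\le(k-O_m)/3$ for $\lb<m\le m^*$.
\end{lemma}
\begin{proof}
Let $m\ge\lb$. By Lemma \ref{lem:score}, $H_m=\E\int_0^1\E_B(\Lambda_t-B/t)_+\,dt$. Outside the closing period, $\Lambda_t\le\max\{1/t,\lb-z\sqrt{k/t}\}$. The Chernoff bound gives $\prob{B/t\le\lb-y\sqrt{k/t}}\le e^{-y^2/4}$. Integrating over $y\ge z$, we get
$$\E_B(\Lambda_t-B/t)_+\le e^{-mt}/t+2\sqrt{k/t}\,e^{-z^2/4}.$$
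Let $E_1(u)=\int_u^\infty e^{-t}\,dt/t\le\min\{\ln(1+1/u),e^{-u}/u\}$. At most one hire precedes time $\gamma$. So the times outside the closing period contribute at most
\begin{equation}\label{eq:bad}
\xi+\min\{E_1(mt_0),\ 1+E_1(\delta)\}
\end{equation}
to $H_m$. For $x\le x_0$ we have $mt_0\ge\delta$, and the claim follows.

Let $x>x_0$. Now $\xi=o(\gamma)$, and $I_0$ contributes at most $2\gamma/\eta$. In $I_1\cup I_2$ there is at most one hire, so $\E\int_{I_1\cup I_2}\Lambda_t\,dt\le1$. Hence for $j=1,2$ the interval $I_j$ contributes at most $\sup_{t\in I_j}\prob{B<t\mu_j}$.

{\sl Case $m>m^*=M(1-1/k)$.} The intervals $I_1,I_2$ contribute $e^{-\Omega(k^{1/3})}=o(\gamma)$ by the Chernoff bound. Also $mt_0\ge(1-1/k)(\ln x-\ln\ln x)$. Thus $E_1(mt_0)$ is $O(1/x)$ if $x\le k^2$, and $O(k^{-2})$ otherwise. This bounds $H^*$.

{\sl Case $2\mu_1\le m\le m^*$.} Since $m^*/(1+m^*\gamma)=k-1$, (\ref{eq:slack}) gives $k-O_m\ge1/2$. We have $mt_0\ge2/\eta$, and $I_1$ contributes $e^{-\Omega(\mu_1)}=o(1)$. A hire in $I_2$ requires a hire in $I_0$, or that no item in $I_1$ has score at most $\mu_1$. Hence $H_m\le E_1(2/\eta)+e^{-1/\eta}+o(1)\le1/6$.

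{\sl Case $m<2\mu_1$.} By (\ref{eq:bad}), $H_m\le2+E_1(1/2)+o(1)\le4$. From $1/m\ge1/M+\gamma^2/(2\eta)$ and $1/M+\gamma\ge1/k$ we get
$$\frac m{1+m\gamma}\le\frac k{1+k\gamma^2/(2\eta)}\le k-\frac{\delta^2}{4\eta}\le k-60 .$$
So $k-O_m\ge30$ by (\ref{eq:slack}).
\qed\end{proof}

\subsection{The guarantee in (iv)}

Against $T_k$ the safety margin changes sign. Put $\zeta=\sqrt{2\ln(4/\delta)}\ge1$. From time $\gamma$ on, whenever a hire is feasible, use
$$\Lambda_t=k+\zeta\sqrt{k/t}+\zeta^2/t .$$
Let $F$ be the expected time for which this threshold is in force. The area between this curve and the level $k$ is
$$a\le2\zeta\sqrt k+\zeta^2\ln(1/\gamma)=O(\zeta\sqrt k).$$
For $\kappa\ge C\ln k$ we have $a\le r/4$. By Lemma \ref{lem:budget},
$$\prob{N=k}\le e^{-\kappa/98}+\prob{\Poi(r/4)\ge r}\le\gamma .$$
Thus $F\ge1-2\gamma-\gamma\E N$. Since $\E N\le kF+a$, we get $F\ge\frac1{1+\delta}-O(\gamma\zeta\sqrt k)$.

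For $B\sim\Bin(k,t)$, Bernstein's inequality gives $\prob{B\ge kt+y\sqrt{kt}+y^2}\le e^{-y^2/2}$. Therefore
$$kF-A_k\le\int_\gamma^1\!\int_\zeta^\infty\Big(\sqrt{\frac kt}+\frac{2y}t\Big)e^{-y^2/2}\,dy\,dt\le\frac\delta4\Big(2\sqrt k+2\ln\frac1\gamma\Big)=O(\delta\sqrt k).$$
Hence $R_T\ge A_k/k\ge\frac1{1+\delta}-O(\gamma\zeta\sqrt k)$. \qed

\section{Proving the Main Theorem: The Upper Bounds}\label{app:upper}

We use the notation of Section \ref{sec:upper}. Here $k$ is large, and $o(1)$ refers to $k\to\infty$.

\subsection{Time wasted at the two ends}

Let $\mathcal B=\opt$ and $\kappa\ge1$. We prove
\begin{equation}\label{eq:ends}
D\ge\gamma\Phi(x)-O\Big(\frac\gamma{1+x}+\gamma^2\Big)\qquad\mbox{and}\qquad D=\Omega(\gamma\Phi(x)+\gamma^2).
\end{equation}
Put $\nu=M(1+k^{-1/3})$ and $x'=\gamma\nu$. If $x'\le1$, the first inequality follows from Lemma \ref{lem:small}. If $x'\ge e$ and $x\le k^2$, it follows from Lemma \ref{lem:large}, since $k^{-1/3}\ln x=O(1)$. In the remaining cases it follows from $D\ge0$.

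Lemma \ref{lem:end} gives $D+\gamma^3\ge\gamma/(1+x')$. This implies $D=\Omega(\gamma)$ when $\delta<1/2$. Together with Lemma \ref{lem:square} it shows that $\gamma/(1+x)+\gamma^2=O(D)$ for all $\delta$. So the first inequality in (\ref{eq:ends}) implies the second.

A {\em block} of rate $\mu$ is a set of $\Poi(\mu)$ items of a common value. Its arrivals form a Poisson process of rate $\mu$. Different blocks are independent. Below, $V$ is a large number that tends to infinity last.

\begin{lemma}\label{lem:end}
Let $S$ consist of a top block of rate $\nu$ and value $v$, and an independent set of lesser items of value at most $v/V$. Let $g=Vv$, and let $H$ be the expected number of lesser items hired before time $1/2$. Then
$$Q+\gamma H+\gamma\,\frac{\ln(1+x')}{x'}\le D+\gamma^3+\frac{2k}V .$$
\end{lemma}
\begin{proof}
By Theorem \ref{thm:ind}, $U\le k\,\prob{\Poi(k+k^{2/3})<k}\le\gamma^2$. Let $Z'=1-t$ if a top item is hired at a time $t>1-\gamma$, and $Z'=\gamma$ otherwise. Then $Z'=Z$ unless a lesser item is hired after time $1-\gamma$. So $\E Z+\gamma W\ge\E Z'+\gamma H-k/V$. By Lemma \ref{lem:account} it suffices to show that $\E Z'\ge u_0$, where $u_0=\ln(1+x')/\nu\le\gamma$.

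Let $\alpha(u)$ be the probability that no top item is hired in $(1-\gamma,1-u)$. With probability $e^{-\nu u}$, independently of the past, no top item arrives after $1-u$. Hence $\alpha(u)\le\alpha(0)e^{\nu u}$, and
$$\E Z'=\gamma\alpha(0)+\int_0^\gamma(1-\alpha(u))\,du\ge\gamma\alpha(0)+\int_0^{u_0}(1-\alpha(0)e^{\nu u})\,du=u_0 .$$
\qed\end{proof}

The next two lemmas use a sequence of inputs in which the value $g$ of one input is a lesser value in the following ones. The algorithm pays on the first input for refusing this value, and on the later inputs for accepting it.

\begin{lemma}\label{lem:large}
If $x'\ge e$, then $D\ge\gamma\,(2\ln x'-\ln\ln x'-1)/x'-\gamma^3$.
\end{lemma}
\begin{proof}
Let $\mu=\nu/\ln x'$. Block $j$ has value $V^j$, and its rate is $\nu$ for even $j$ and $\mu$ for odd $j$. Let $S_n$ consist of blocks $1,\dots,2n$. Let $q_n,Q_n,H_n$ refer to $S_n$ with $g=V^{2n+1}$.

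In $S_{n+1}$, the first arrival from the two new blocks occurs at time $t$ and has value $V^{2n+1}$ with density $\mu e^{-(\nu+\mu)t}$. Until then the run is a run on $S_n$. With probability $1-q_n(t)$ the algorithm hires this item or already holds a lesser item. Therefore
\begin{align*}
Q_n+\gamma H_{n+1}&\ge\int_0^{1/2}\Big(q_n(t)+\gamma\mu e^{-(\nu+\mu)t}(1-q_n(t))\Big)dt\\
&\ge\frac{\ln(\gamma\mu)}{\nu+\mu}\ \ge\ \frac{\ln x'-\ln\ln x'-1}\nu .
\end{align*}
The second inequality holds because the integrand is at least $1$ up to time $\ln(\gamma\mu)/(\nu+\mu)\le\gamma$. Average Lemma \ref{lem:end} over $S_1,\dots,S_L$, and let $L\to\infty$ and then $V\to\infty$.
\qed\end{proof}

\begin{lemma}\label{lem:small}
If $x'\le1$, then $D\ge\gamma\,(\ln(1/x')-2)-\gamma^3$.
\end{lemma}
\begin{proof}
Let $P_n$ consist of $n$ items of values $V^2,V^4,\dots,V^{2n}$. Let $S_n$ be $P_n$ together with a block of rate $\nu$ and value $V^{2n+1}$, so that $g=V^{2n+2}$. Call an item a record if it is the best so far when it arrives. For the run on $P_n$ at time $t\ge\gamma$, define three probabilities:
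\begin{itemize}
\item $p_n(t)$, that the algorithm would hire an item of value $V^{2n+2}$;
\item $f_n(t)$, that it is idle but would refuse such an item;
\item $b_n(t)$, that it holds an item that is not a record.
\end{itemize}
If it holds a record, then the best item so far arrived in $(t-\gamma,t)$. Hence $p_n+f_n+b_n\ge1-\gamma/t$.

Until the first top item arrives, the run on $S_n$ is a run on $P_n$. For $j<n$, the item $V^{2j+2}$ is hired as a record at time $t$ with density $e^{-\nu t}(1-t)^{n-1-j}p_j(t)$. Each hire is held for time $\gamma$. So on $S_n$,
$$Q_n+\gamma H_n\ge\int_\gamma^{1/2}e^{-\nu t}\Big(f_n+b_n+\gamma\sum_{j=1}^{n-1}(1-t)^{n-1-j}p_j\Big)dt .$$
Summing geometric series gives
$$\sum_{n=1}^L\sum_{j=1}^{n-1}(1-t)^{n-1-j}p_j\ge\frac1t\sum_{j=1}^Lp_j-\frac1{t^2}.$$
Also $f_n+b_n+\frac\gamma tp_n\ge\frac\gamma t(1-\frac\gamma t)$. As $L\to\infty$, the lower limit of the average of $Q_n+\gamma H_n$ over $n\le L$ is therefore at least
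$$\int_\gamma^{1/\nu}e^{-\nu t}\,\frac\gamma t\Big(1-\frac\gamma t\Big)dt\ge\int_\gamma^{1/\nu}\frac\gamma t\Big(1-\nu t-\frac\gamma t\Big)dt\ge\gamma\Big(\ln\frac1{x'}-2\Big).$$
Apply Lemma \ref{lem:end} and let $V\to\infty$.
\qed\end{proof}

\begin{lemma}\label{lem:square}
If $\delta\ge1/2$, then $D=\Omega(\gamma^2)$.
\end{lemma}
\begin{proof}
Let $S$ consist of $n$ items of value $1$, and let $q,Q$ refer to $S$ with $g=V$. By Lemma \ref{lem:account}, $\limsup Q\le D$ as $n,V\to\infty$. Put $\mu=2k/\gamma$. Form $S'$ by adding a block of rate $10\mu$ and value $V$, and a block of rate $\mu$ and value $V^2$. As in Lemma \ref{lem:large}, on $S'$ an item of value at most $V$ is hired with probability at least
$$\int_0^110\mu e^{-11\mu t}(1-q(t))\,dt\ge\frac{10}{11}-o(1)-10\mu Q .$$
Since $s_{k-1}>\gamma$, Theorem \ref{thm:ind} gives $U\le1+k\,\prob{\Poi(2k)<k}=1+o(1)$ for $S'$. From $D\ge0$ we have $\rho\le2/3+o(1)$. Lemma \ref{lem:account} for $S'$, with $v=V^2$ and $g\to\infty$, now yields
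$$\gamma\big(\tfrac{10}{11}-o(1)\big)-20kD\le D+\gamma\big(\tfrac23+o(1)\big).$$
So $D=\Omega(\gamma/k)=\Omega(\gamma^2)$.
\qed\end{proof}

\subsection{Two inputs that are hard to tell apart}

Let $\epsilon=2^{-9}$, and now let $w$ be an integer with $\sqrt k\le w\le\sqrt k\ln k$. The input $S^\pm$ has $k\pm w$ items of value $1$, and $w$ {\em low} items of value $1-\epsilon$. Let $a$ be the expected number of low items hired on $S^+$. Let $u$ be the expected number of low items refused on $S^-$ while the algorithm is idle.

\begin{lemma}\label{lem:two}
There is an absolute constant $C_1\ge1$ such that, if one of $a,u$ is less than $w/12$, then the other is at least $\frac w{24}e^{-C_1w^2/k}$.
\end{lemma}
\begin{proof}
Pick a low item at random. On either input, it arrives before time $1/2$ and finds the algorithm idle with probability at least $\frac12(1-\gamma)^{k+2w}\ge1/6$. Split this event according to whether the item is hired or refused. If $a<w/12$, refusal has probability at least $1/12$ on $S^+$. If $u<w/12$, hiring has probability at least $1/12$ on $S^-$.

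Let $j$ be the number of items of value $1$ that arrive before time $1/2$. Given $j$, the first half of the run has the same law on both inputs. On either input, $|j-k/2|\le5w$ with probability at least $23/24$, by Chebyshev's inequality. For such $j$ the ratio of the two probabilities of $j$ is
$$\prod_{n=k-w+1}^{k+w}\frac n{2(n-j)}=\big(1\pm O(w/k)\big)^{2w}=e^{\pm O(w^2/k)}.$$
So an event of the first half with probability at least $1/12$ on one input has probability at least $e^{-C_1w^2/k}/24$ on the other.
\qed\end{proof}

\noindent{\bf Proof of (i).}
By (\ref{eq:G}) and symmetry, the greedy rule on the top $k$ items takes each of them with probability at least $1/(1+\delta)$. So $\opt\ge T_k/(1+\delta)$, and the algorithm earns at least $(1-D-2\delta)T_k$. It earns at most $T_k-\epsilon a$ on $S^+$, and at most $T_k-\epsilon u$ on $S^-$. Hence
\begin{equation}\label{eq:crude}
\epsilon\max(a,u)\le k(D+2\delta).
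\end{equation}
Take $w=\ceil{\sqrt k}$. Lemma \ref{lem:two} gives $D+2\delta=\Omega(1/\sqrt k)$. Since $\delta=\sqrt{\kappa/k}$, we get $D=\Omega(1/\sqrt k)$ for small $\kappa$. \qed

\medskip\noindent{\bf Proof of (ii) and (iii).}
Given (\ref{eq:ends}), it remains to show $D=\Omega(\gamma\sqrt k\,e^{-C\kappa})$. For $\kappa>\ln k$ this follows from $D=\Omega(\gamma^2)$. It is also clear if $D>\delta$. So let $1\le\kappa\le\ln k$ and $D\le\delta$, and take $w=\ceil{40\sigma/\epsilon}$.

By (\ref{eq:crude}), $u\le3\sigma/\epsilon<w/12$. Lemma \ref{lem:two} then gives $a\ge\sqrt k\,e^{-O(\kappa)}$. Since $(k+w)(1-s)\le2\sigma\le w/2$, (\ref{eq:law}) shows that on $S^+$
$$U\le k\,\prob{\Bin(k+w,1-s)>w}\le ke^{-w/6}=o(a).$$
Lemma \ref{lem:account} on $S^+$, with $g\to\infty$, gives $D\ge\gamma(\epsilon a-U)$, as required. \qed

\medskip\noindent{\bf Proof of (iv).}
Now $\mathcal B=T_k$. On $S^+$ we have $U=0$, so Lemma \ref{lem:account} gives $D\ge\gamma\epsilon a$. We claim that
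\begin{equation}\label{eq:fine}
\epsilon u\le kD+O(1).
\end{equation}

The input $S^-$ has exactly $k$ items. Let $J$ count the low items that are refused while the algorithm is idle and are followed by no arrival within time $\gamma$. Adding all of them to the hired set keeps it $\gamma$-independent. Thus $\E N+\E J\le\E G_k$.

Call a low item {\em typical} if it arrives at a time $t\le1-2\gamma$ with at most $2k(1-t)$ items still to come. Given the past, a typical item is followed by no arrival within time $\gamma$ with probability at least
$$\Big(1-\frac\gamma{1-t}\Big)^{2k(1-t)}\ge4^{-2\delta}\ge2\epsilon .$$
By the Chernoff bound, the expected number of other low items is at most $w\big(2\gamma+\int_0^1e^{-k(1-t)/3}dt\big)\le1$. Hence $\E J\ge2\epsilon(u-1)$.

By (\ref{eq:idle}), applied to the other $k-1$ items, each low item finds the algorithm idle with probability at least $1-\gamma\E G_k$. So at least $w(1-\gamma\E G_k)-u$ low items are hired in expectation. By (\ref{eq:G}), $\E G_k\le k/(1+\delta)+O(1)$. The expected profit on $S^-$ is therefore at most
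$$\E G_k-2\epsilon(u-1)-\epsilon\big(w(1-\gamma\E G_k)-u\big)\le\frac{T_k(S^-)}{1+\delta}-\epsilon u+O(1).$$
It is at least $(\frac1{1+\delta}-D)\,T_k(S^-)$, which proves (\ref{eq:fine}).

Take $w=\big\lceil\sqrt{k(1+\ln(4/\delta)/C_1)}\,\big\rceil$, so that $e^{-C_1w^2/k}=\Omega(\delta)$. If $a\ge w/12$, then $D=\Omega(\gamma w)$. Otherwise $u=\Omega(\delta w)$ by Lemma \ref{lem:two}. Since $\delta w\ge\sqrt\kappa$ is large, (\ref{eq:fine}) again gives $D=\Omega(\gamma w)$. In both cases $D=\Omega\big(\gamma\sqrt{k\ln(4/\delta)}\big)$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
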